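\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\re}{Re}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\title[Orthoscalar representations of extended Dynkin quivers]
{Orthoscalar representations of extended Dynkin quivers:\\
a proof without cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roiter, Kruglyak and Nazarova (2009) proved that, for an extended
Dynkin graph with $N$ vertices, the indecomposable orthoscalar
representations whose dimension is the minimal imaginary root depend
on $N+1$ real parameters. They reduced the matrices separately for each
type of graph.

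We give a short proof that treats all the graphs at once. It consists of
a trace identity, the implicit function theorem and the minimization of
one polynomial of degree four. The same lemmas give the two other
theorems of that paper, on indecomposability and on real roots. They
also show that the character and one point of the Riemann sphere form a
complete unitary invariant. No Coxeter functors, invariant theory or
classification of linear representations are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Dynkin graphs and their extensions entered the representation theory of
quivers with the theorems of Gabriel \cite{Gab}, Nazarova \cite{Naz},
and Donovan and Freislich \cite{DF}. A counterpart of this theory in
Hilbert spaces was begun in \cite{KR}, for the representations now
called orthoscalar. In \cite{RKN} (see also \cite{KNR10}) it was carried
over to extended Dynkin graphs. The central result there is the count of
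parameters in the dimension $\delta$, the minimal imaginary root. It is
obtained from explicit matrices for each of $\widetilde A_n$,
$\widetilde D_n$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$.
For a special character such calculations were continued in
\cite{KL,Liv}.

The shortest other route known to us goes through stability. By King's
theorem \cite{King}, which rests on the Hilbert--Mumford criterion and
the Kempf--Ness theorem, a stable representation becomes orthoscalar for
suitable scalar products. One then needs stable representations of
dimension $\delta$, which come from the theory of tame quivers or of
general representations \cite{CB,Sch92}. For this approach to
orthoscalar representations and related questions see \cite{WY,SY,BR}.

Here all these steps are replaced by Lemma~\ref{exist}. We take a
representation that is as nearly orthoscalar as possible. If it were not
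orthoscalar, a linear system with more unknowns than equations would
give a way to improve it. The main theorem of \cite{RKN} is
Theorem~\ref{T3}(a) below, and it follows in a few lines from
Lemmas~\ref{adj}--\ref{exist}. Theorems~\ref{T1} and~\ref{T2} are the
other two theorems of \cite{RKN} (on the second, see Remark~\ref{R1}).
We do not reproduce the explicit matrices. In their place
Theorem~\ref{T3}(b) gives global parameters.

Only the proof is claimed as new, and its ingredients have precedents.
Lemma~\ref{adj} adapts the trace proof of the Fuglede--Putnam theorem
for matrices. Lemma~\ref{count} is the usual dimension count of
symplectic reduction. The function in Lemma~\ref{exist} is the squared
norm of the moment map, whose critical points were studied by Kirwan
\cite{Kir} and, for quivers, by Harada and Wilkin \cite{HW}. Related
second-order arguments occur in \cite{BF} for tight frames and in
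\cite{VW} for moment cones. The linear form in Lemma~\ref{real} and the
determinant in Section~4 are Schofield's \cite{Sch92,Sch91}. The
projective line in Theorem~\ref{T3}(b) is known as a moduli space of
linear representations \cite{DL,Chi}, and removing a vertex with
$\delta_e=1$ is a familiar device of that theory.

We use without proof the basic properties of the Tits form recalled in
Section~2, the implicit function theorem, and the fact that the quotient
of a manifold by a free smooth action of a compact Lie group is a
manifold. Theorem~\ref{T3}(b) also uses invariance of domain.

\section{On morphisms between orthoscalar representations}

Throughout, $Q$ is a quiver with vertex set $Q_v$, $|Q_v|=N$. It is
\emph{separated}: the vertices are divided into even and odd ones, and
each arrow $j\to i$ leads from an even vertex to an odd one. It is also
\emph{single}: there are no multiple arrows.

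Let $V=\bigoplus_{i\in Q_v}V_i$ and $W=\bigoplus_{i\in Q_v}W_i$ be
orthogonal sums of finite-dimensional complex Hilbert spaces. In
$\Hom(V,W)$, with the scalar product $(X,Y)=\tr XY^*$, consider the
subspaces
\[
 \cE(V,W)=\bigoplus_{i}\Hom(V_i,W_i),\qquad
 \cR(V,W)=\bigoplus_{j\to i}\Hom(V_j,W_i).
\]
When $W=V$ we write $\cE(V)$ and $\cR(V)$. A \emph{representation} on $V$
is a block matrix $T=[T_{ij}]\in\cR(V)$, and its \emph{dimension} is the
vector $d=(\dim V_i)$. The \emph{morphisms} from $T\in\cR(V)$ to
$S\in\cR(W)$ in the category $\Rep Q$ of linear representations form the
kernel of
\[
 D_{T,S}\colon\cE(V,W)\to\cR(V,W),\qquad C\mapsto CT-SC .
\]
We call $T$ a \emph{Schur} representation if $\ker D_{T,T}=\mathbb CI$.
Two representations are \emph{unitarily equivalent} if there is a
unitary morphism between them. The word \emph{indecomposable} always has
its Hilbert space meaning: nonzero, and not an orthogonal sum of two
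nonzero representations.

Let $\mu(T)\in\cE(V)$ be the block diagonal part of $TT^*-T^*T$. Its
blocks are
\[
 \sum_jT_{ij}T_{ij}^*\quad(i\text{ odd}),\qquad
 -\sum_iT_{ij}^*T_{ij}\quad(j\text{ even}),
\]
and $\tr\mu(T)=0$. We regard a vector $\theta\in\mathbb R^{Q_v}$ both as
the operator equal to $\theta_iI$ on each $V_i$ and as the linear form
$\theta(a)=\sum\theta_ia_i$. A representation $T$ is \emph{orthoscalar}
with \emph{character} $\chi$ if
\[
 \mu(T)=\theta,\qquad\text{where }\theta_i=\chi_i\ (i\text{ odd}),\quad
 \theta_j=-\chi_j\ (j\text{ even}).
\]
We refer to $\theta$ as the character too. Taking traces gives
$\theta(d)=0$.

\begin{thm}\label{T1}
Let $T$ and $S$ be orthoscalar representations with the same character.
\begin{enumerate}
\item If they are isomorphic in $\Rep Q$, they are unitarily equivalent.
\item If $T$ is indecomposable, it is a Schur representation. In
particular, it has no nontrivial direct decomposition in $\Rep Q$.
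\item If both are indecomposable and $\ker D_{T,S}\ne0$, they are
unitarily equivalent.
\end{enumerate}
\end{thm}

Part (b) goes back to \cite{KNR06}. All three parts come from one
identity.

\begin{lem}\label{adj}
If $\mu(T)=\theta$ on $V$ and $\mu(S)=\theta$ on $W$, then
\[
 \|CT-SC\|=\|CT^*-S^*C\|\qquad\text{for all }C\in\cE(V,W).
\]
\end{lem}

\begin{proof}
Expand the two squared norms. The mixed term of each is
$-2\re\tr(CTC^*S^*)$, so their difference is
\[
 \tr\big(C^*C\,(TT^*-T^*T)\big)-\tr\big(CC^*(SS^*-S^*S)\big).
\]
Since $C^*C$ and $CC^*$ are block diagonal, both traces equal
$\sum_i\theta_i\|C_i\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma~\ref{adj}, if $C$ is a morphism $T\to S$, then $C^*$ is a
morphism $S\to T$. Hence $C^*C$ commutes with $T$, and $CC^*$ with $S$.

(a) If $C$ is invertible, $C(C^*C)^{-1/2}$ is a unitary morphism.

(b) The endomorphisms of $T$ are closed under taking adjoints, so they
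are spanned by the self-adjoint ones. The eigenspaces of a self-adjoint
endomorphism split $T$ orthogonally, so such an endomorphism is scalar.

(c) If $C\ne0$ is a morphism, $C^*C$ and $CC^*$ are nonzero scalars by
(b). Thus a multiple of $C$ is unitary.
\end{proof}

\section{Indecomposable orthoscalar representations of a given dimension}

For $a,b\in\mathbb R^{Q_v}$ put
\[
 \langle a,b\rangle=\sum_ia_ib_i-\sum_{j\to i}a_jb_i,\qquad
 q(a)=\langle a,a\rangle .
\]
If $V$ and $W$ have dimensions $a$ and $b$, then
\begin{equation}\label{euler}
 \dim_{\mathbb C}\cE(V,W)-\dim_{\mathbb C}\cR(V,W)=\langle a,b\rangle .
\end{equation}
From now on $a,b,d$ denote integer vectors, and $a<d$ means that
$a\ne d$ and $a_i\le d_i$ for all $i$. A vector $d$ is \emph{faithful} if
all $d_i>0$.

We recall the properties of the \emph{Tits form} $q$ needed in
Sections~3 and~4 (see \cite[\S4]{CB}). For a Dynkin graph it is positive
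definite. For an extended Dynkin graph it is positive semidefinite and
vanishes exactly on the multiples of a faithful integer vector $\delta$,
which has a coordinate equal to $1$. In both cases a vector $d>0$ with
$q(d)=1$ is called a \emph{real root}. In the extended case
semidefiniteness gives
$\langle a,\delta\rangle+\langle\delta,a\rangle=0$ for all $a$. In other
words, the sum of $\delta_j$ over the neighbours $j$ of any vertex $i$
is $2\delta_i$. We put
\[
 L(a)=\langle a,\delta\rangle=-\langle\delta,a\rangle
 =\sum_{i\text{ odd}}\delta_ia_i-\sum_{j\text{ even}}\delta_ja_j .
\]

The two lemmas of this section hold for any $Q$. Fix $V$ of dimension
$d$. The map $\mu$ is quadratic, and for $T,X\in\cR(V)$ we have
\begin{equation}\label{quad}
 \mu(T+X)=\mu(T)+\mu'_T(X)+\mu(X),
\end{equation}
where $\mu'_T(X)$ is the block diagonal part of $TX^*-X^*T+XT^*-T^*X$.
Thus $\mu'_T(X)$ is self-adjoint, and
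\begin{equation}\label{diff}
 (C,\mu'_T(X))=2\re\,(CT-TC,X)\qquad\text{for all }C=C^*\in\cE(V).
\end{equation}

Let $M_d$ be the space of unitary equivalence classes of indecomposable
orthoscalar representations of dimension $d$, with the quotient
topology. Let $\Theta_d=\{\theta\in\mathbb R^{Q_v}:\theta(d)=0\}$.

\begin{lem}\label{count}
Let $d$ be faithful and $M_d\ne\varnothing$. Then $M_d$ is a smooth
manifold of real dimension $N+1-2q(d)$, and the character map
$M_d\to\Theta_d$ is a submersion.
\end{lem}

\begin{proof}
Put $s=\dim_{\mathbb C}\cE(V)$ and $r=\dim_{\mathbb C}\cR(V)$, so that
$q(d)=s-r$. The map $\mu$ takes values in the space $\mathfrak h$ of
self-adjoint elements of $\cE(V)$ with trace zero. This space has real
dimension $s-1$ and contains $\Theta_d$, of dimension $N-1$.

The Schur representations form an open subset of $\cR(V)$, given by the
condition $\operatorname{rank}D_{T,T}\ge s-1$. On it $\mu$ is a
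submersion. Indeed, by \eqref{diff} an element of $\mathfrak h$
orthogonal to the image of $\mu'_T$ commutes with $T$, so it is scalar,
and therefore zero.

By Theorem~\ref{T1}(b), the indecomposable orthoscalar representations
are exactly the Schur representations with $\mu(T)\in\Theta_d$. So they
form a manifold $Z$ of dimension $2r-(s-1)+(N-1)$, and
$\mu\colon Z\to\Theta_d$ is a submersion. The compact group
$\big(\prod_iU(V_i)\big)/U(1)$, of dimension $s-1$, acts on $Z$ by
conjugation and preserves the character. The action is free by the Schur
property. The quotient is $M_d$, and its dimension is
$2r-2(s-1)+N-1=N+1-2q(d)$.
\end{proof}

If $d$ is faithful and $N>1$, the character of an indecomposable
representation has all $\chi_i>0$, because $\chi_i=0$ would make $V_i$
split off. The relation $\theta(d)=0$ determines any one $\chi_k$ from
the others. Thus a character amounts to $N-1$ positive numbers
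$(\chi_i)_{i\ne k}$.

We turn to existence. Call $\theta\in\Theta_d$ \emph{generic} if
$\theta(a)\ne0$ whenever $0<a<d$. For such $\theta$ every solution of
$\mu(T)=\theta$ on $V$ is indecomposable, since an orthogonal summand of
dimension $a$ would give $\theta(a)=0$.

\begin{lem}\label{exist}
Let $d>0$ be a vector whose coordinates have greatest common divisor
$1$. Suppose that an integer vector $\lambda\in\Theta_d$ satisfies
\begin{equation}\label{cond}
 \langle a,d-a\rangle<0\qquad\text{whenever }0<a<d\text{ and }
 \lambda(a)\le0 .
\end{equation}
Then every generic $\theta\in\Theta_d$ close enough to $\lambda$ is the
character of an indecomposable orthoscalar representation of dimension
$d$. In particular, $M_d\ne\varnothing$.
\end{lem}

\begin{proof}
There are finitely many $a$ with $0<a<d$, and none is proportional to
$d$. So generic vectors are dense in $\Theta_d$. Take a generic $\theta$
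with $|\theta(a)-\lambda(a)|<1$ for all these $a$, and consider
\[
 f(T)=\|\mu(T)-\theta\|^2,\qquad T\in\cR(V).
\]
The traces of the odd blocks of $\mu(T)$ add up to $\|T\|^2$, so $f$
tends to infinity with $\|T\|$. Let $T$ be a point where $f$ is minimal,
and put $H=\mu(T)-\theta$. We must show that $H=0$.

The derivative $2(H,\mu'_T(X))$ of $f$ vanishes for every $X$, so $HT=TH$
by \eqref{diff}. Suppose that $H\ne0$. Let $V'$ be the sum of the
eigenspaces of $H$ with positive eigenvalues, and $V''$ its orthogonal
complement. Both are nonzero, since $\tr H=0$. As $H$ is block diagonal
and commutes with $T$, we get an orthogonal decomposition
$T=T'\oplus T''$, with dimensions $a$ and $d-a$. Now
\[
 0<\tr H|_{V'}=\tr\mu(T')-\theta(a)=-\theta(a).
\]
The integer $\lambda(a)$ is therefore at most $0$, and
$\langle a,d-a\rangle<0$ by \eqref{cond}.

By \eqref{euler} the map $D_{T',T''}$ is not surjective. Choose
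$X\ne0$ in $\cR(V',V'')$ orthogonal to its image, and extend $X$ by zero
on $V''$. For any $C\in\cE(V)$, the block $V'\to V''$ of $CT-TC$ is
$D_{T',T''}$ applied to the same block of $C$. Hence $(CT-TC,X)=0$, and
$\mu'_T(X)=0$ by \eqref{diff}. For real $t$, formula \eqref{quad} gives
\[
 f(T+tX)=\|H+t^2\mu(X)\|^2
 =f(T)+2t^2\big(\tr X^*HX-\tr XHX^*\big)+O(t^4).
\]
The image of $X$ lies in $V''$, where $H\le0$, so $\tr X^*HX\le0$. The
image of $X^*$ lies in $V'$, where $H>0$, so $\tr XHX^*>0$. Thus
$f(T+tX)<f(T)$ for small $t\ne0$, a contradiction.
\end{proof}

\section{Orthoscalar representations corresponding to real roots}

In this section the graph of $Q$ is Dynkin or extended Dynkin. Call a
real root $d$ \emph{admissible} unless the graph is extended, $d>\delta$
and $L(d)=0$.

\begin{thm}\label{T2}
Let $d$ be a faithful real root and $k\in Q_v$. The $N-1$ positive
parameters $(\chi_i)_{i\ne k}$ identify $M_d$ with an open subset of
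$\mathbb R_{>0}^{N-1}$. This subset is nonempty if $d$ is admissible.
\end{thm}

The last assertion does not require faithfulness.

\begin{lem}\label{real}
If $d$ is an admissible real root, then $M_d\ne\varnothing$.
\end{lem}

\begin{proof}
Since $q(d)=1$, the coordinates of $d$ have greatest common divisor $1$.
We check \eqref{cond} for
$\lambda(a)=\langle a,d\rangle-\langle d,a\rangle$. Let $d=a+b$ with
$a,b>0$ and $\lambda(a)\le0$. Then
\[
 2\langle a,b\rangle=\lambda(a)+1-q(a)-q(b).
\]
This is negative if $q(a)$ and $q(b)$ are both positive. Otherwise the
graph is extended and one of $a,b$ equals $m\delta$ with $m\ge1$. In
that case $q(a)+q(b)=q(d)=1$ and $d>\delta$, so
$\lambda(a)=\pm2mL(d)\ne0$. Hence $2\langle a,b\rangle=\lambda(a)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\langle d,d\rangle=1$, formula \eqref{euler} gives
$\ker D_{T,S}\ne0$ for any $T,S$ of dimension $d$. By
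Theorem~\ref{T1}(c) the character map $M_d\to\Theta_d$ is injective. By
Lemma~\ref{count} it is a submersion between manifolds of dimension
$N-1$, hence a diffeomorphism onto an open set. Lemma~\ref{real}
completes the proof.
\end{proof}

\begin{rem}\label{R1}
Admissibility excludes no representations. It is known that a Schur
representation of an extended Dynkin quiver with $L(d)=0$ has
$d\le\delta$ (see \cite{CB}). So $M_d$ is empty when $d>\delta$ and
$L(d)=0$, by Theorem~\ref{T1}(b). Theorem~2 of \cite{RKN} has to be read
with this understanding; its proof treats the regular roots $d<\delta$.
None of our proofs uses this remark.
\end{rem}

\section{Orthoscalar representations corresponding to the minimal
imaginary root}

\begin{thm}\label{T3}
Let $Q$ be a separated single quiver whose graph is an extended Dynkin
graph with $N$ vertices.
\begin{enumerate}
\item The indecomposable orthoscalar representations of dimension
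$\delta$ depend on exactly $N+1$ real parameters: $M_\delta$ is a
nonempty smooth manifold of dimension $N+1$. For each character that
occurs, the classes with this character form a surface.
\item Let $e$ be a vertex with $\delta_e=1$. There is a map
$z\colon M_\delta\to\mathbb{CP}^1$ such that
\[
 T\mapsto\big((\chi_i)_{i\ne e},\,z(T)\big)
\]
is a homeomorphism of $M_\delta$ onto an open subset of
$\mathbb R_{>0}^{N-1}\times\mathbb{CP}^1$. For each generic character
that occurs, $z$ takes every value.
\end{enumerate}
\end{thm}

Local coordinates can always be chosen positive, so (a) gives the $N+1$
positive parameters of \cite{RKN}. Part (b) names them: $N-1$ values of
the character, and the modulus and argument of $z$.

\begin{proof}
(a) Let $0<a<\delta$. Then $a$ is not a multiple of $\delta$, so
$q(a)>0$ and
\[
 \langle a,\delta-a\rangle=L(a)-q(a)<L(a).
\]
Thus Lemma~\ref{exist} applies with $\lambda=L$, and
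$M_\delta\ne\varnothing$. Since $q(\delta)=0$, the rest is
Lemma~\ref{count}.

\medskip

(b) Passing from $T$ to $T^*$ reverses all arrows and preserves $\chi$,
unitary equivalence and indecomposability. So we may assume that $e$ is
odd. Fix $V$ of dimension $\delta$, and bases in $\cE(V)$ and $\cR(V)$
consisting of matrix units. By \eqref{euler} the matrix of $D_{T,S}$ is
square for $T,S\in\cR(V)$. Put
\[
 \Delta(T,S)=\det D_{T,S},
\]
and let $P$ be the linear span of the polynomials $\Delta(\,\cdot\,,S)$,
$S\in\cR(V)$. We first show that $\dim P\le2$.

For invertible $g\in\cE(V)$ we have
$D_{gTg^{-1},S}(C)=D_{T,S}(Cg)\,g^{-1}$. Taking determinants gives
\begin{equation}\label{semi}
 p(gTg^{-1})=w(g)\,p(T)\qquad(p\in P),
\end{equation}
where $w(g)\ne0$ depends only on $g$.

Write $T=(T_0,v)$, where $T_0$ is the representation obtained by
replacing $V_e$ with zero, and $v$ is the row formed by the blocks
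$T_{ej}$ of the arrows $j\to e$. This row has length $2\delta_e=2$. It
enters only one column of the matrix of $D_{T,S}$, the one corresponding
to the identity of $V_e$, and that column is $v$ completed by zeros. So
every $p\in P$ is linear in $v$.

The dimension $d_0$ of $T_0$ is $\delta$ minus a unit vector, so
$q(d_0)=1$ and $d_0<\delta$. By Lemma~\ref{real} and
Theorem~\ref{T1}(b) there is a Schur representation $R$ of dimension
$d_0$. By \eqref{euler} the map $D_{R,R}$ is surjective. It is the
differential at $g=I$ of the map $g\mapsto gRg^{-1}$, so the conjugates
of $R$ fill a neighbourhood of $R$. If $p(R,v)=0$ for all $v$, then by
\eqref{semi} the polynomial $p$ vanishes on a nonempty open set, and
$p=0$. Hence $p\mapsto p(R,\,\cdot\,)$ embeds $P$ in the space of linear
forms on $\mathbb C^2$.

Choose $p_1,p_2$ spanning $P$. For indecomposable orthoscalar $T$ put
\[
 z(T)=[\,p_1(T):p_2(T)\,].
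\]
By (a) there is an indecomposable $S$ with the same character which is
not unitarily equivalent to $T$. Then $\Delta(T,S)\ne0$ by
Theorem~\ref{T1}(c), so $p_1(T)$ and $p_2(T)$ are not both zero. In view
of \eqref{semi}, $z$ is a well-defined continuous map on $M_\delta$.

Suppose that $T$ and $S$ have the same character and $z(T)=z(S)$. Then
there is a number $c$ with $p(T)=c\,p(S)$ for all $p\in P$. In
particular,
\[
 \Delta(T,S)=c\,\Delta(S,S)=0,
\]
because $I\in\ker D_{S,S}$. By Theorem~\ref{T1}(c), $T$ and $S$ are
unitarily equivalent. So the map in (b) is a continuous injection
between manifolds of dimension $N+1$. By invariance of domain it is a
homeomorphism onto an open set.

Finally, let $\theta$ be generic. All solutions of $\mu(T)=\theta$ are
indecomposable, and they form a compact set, since $\|T\|$ is fixed.
The values of $z$ on this set therefore form a closed and open subset of
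$\mathbb{CP}^1$. If it is nonempty, it is the whole sphere.
\end{proof}

\begin{rem}
For the cycle with odd vertices $1,3$ and even vertices $2,4$ we have
$\delta=(1,1,1,1)$ and
\[
 \Delta(T,S)=\pm\big(T_{12}T_{34}\,S_{14}S_{32}
                    -T_{14}T_{32}\,S_{12}S_{34}\big).
\]
So one can take $z(T)=[\,T_{12}T_{34}:T_{14}T_{32}\,]$, the familiar
parameter of linear representations of a cycle. For every extended
Dynkin graph, \eqref{semi} shows that $z(T)$ depends only on the
isomorphism class of $T$ in $\Rep Q$.
\end{rem}

\end{document}
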